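\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\skein}{\mathcal{S}_0^2}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\KhR}{\mathrm{KhR}_2}
\newcommand{\CKhR}{\mathrm{CKhR}_2}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Belts, weights, and the skein lasagna module of $S^2\times B^2$}
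\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sullivan and Zhang computed the $\KhR$ skein lasagna module of $S^2\times B^2$ with a link in its boundary in terms of the Rozansky projector. We give a short proof of their theorem from the 2-handle formula and the functoriality of Khovanov homology. The new step is an induction on the number of strands which tracks the sum of the homological and quantum gradings. It removes the need for categorified Jones--Wenzl projectors, higher order projectors, Lee homology and homotopy colimits. As an application, we recover the vanishing of the skein lasagna modules of both $S^2$-bundles over $S^2$.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology has become a source of invariants of smooth 4-manifolds. Morrison--Walker--Wedrich \cite{MWW} used it to define the \emph{skein lasagna module} $\skein(W;L)$ of a 4-manifold $W$ with a framed oriented link $L$ in its boundary, and Ren--Willis \cite{RW} showed that this invariant detects exotic pairs.

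For a 2-handlebody, Manolescu--Neithalath \cite{MN} and Manolescu--Walker--Wedrich \cite{MWW2} express $\skein$ as a colimit of Khovanov homologies of cables. Such colimits are usually hard to evaluate. Sullivan--Zhang \cite{SZ} evaluated the one for $S^2\times B^2$ with a boundary link, and found in it the homology theory of Rozansky \cite{Roz} and Willis \cite{Wil} for links in $S^1\times S^2$. Their theorem has since been used to prove that this theory is functorial \cite{RSWWZ}. In this paper we give an elementary proof of it.

We work over a field $\F$ of characteristic $0$, and write $h$ and $q$ for the homological and quantum shifts. For an $(n,n)$-tangle $T$, let $\Tr(T)$ be its closure in $S^3$ and $\widetilde T$ its closure in $S^1\times S^2=\partial(S^2\times B^2)$. Homological levels $\alpha$ are identified with integers by intersecting with the cocore of the 2-handle. Let $A_0$ and $A_1$ be variables of $q$-degree $0$ and $-2$, and let
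\[
R_\alpha=\F_{|\alpha|}[A_0,A_0^{-1},A_1]
\]
be the span of the monomials $A_0^{|\alpha|-j}A_1^{j}$ with $j\geq0$. Finally, let $P^\vee_{n,0}$ be the dual Rozansky projector (see Section~\ref{sec:projector}).

\begin{theorem}[Sullivan--Zhang]\label{thm:main}
Let $T$ be an $(n,n)$-tangle whose closure is framed and oriented, and let $\alpha\in\Z$. Then
\[
\skein(S^2\times B^2;\widetilde T,\alpha)\cong
\begin{cases}
0&\text{if $n$ is odd,}\\
R_\alpha\otimes\KhR\bigl(\Tr(T\otimes P^\vee_{n,0})\bigr)&\text{if $n$ is even.}
\end{cases}
\]
The isomorphism is bigraded once the right side is shifted by $(h^{-1}q)^{\alpha\ell}$, where $\ell$ is the winding number of $\widetilde T$.
\end{theorem}

Taking $T$ to be the identity braid $\one_n$ gives \cite[Theorem 1.1]{SZ}, with one correction. The printed statement also lists odd $\alpha$ among the vanishing cases. This is a misprint: \cite[Section 5.5]{SZ} derives the second formula for every $\alpha$ when $n$ is even, and the module is then nonzero (Remark~\ref{rmk:nonzero}).

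\begin{corollary}\label{cor:main}
The modules $\skein(S^2\times S^2;\emptyset)$ and $\skein(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2;\emptyset)$ vanish at every homological level.
\end{corollary}

The first assertion was conjectured by Manolescu and is \cite[Corollary 1.2]{SZ}. Both assertions also follow from the general vanishing theorem of Ren--Willis \cite{RW}, which has a short proof but does not compute the modules in Theorem~\ref{thm:main}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{SZ}. It models the colimit by a homotopy colimit of complexes, the Kirby belt, and shows that dual categorified Jones--Wenzl projectors annihilate this belt. That step uses Hogancamp's computation of Ext groups of projectors \cite{Hog}, and Lee homology to identify a symmetric group action. The identity braid is then decomposed into the higher order projectors of Cooper--Hogancamp \cite{CH}. We bypass all of these steps, and do not reprove the intermediate statements about homotopy colimits.

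Instead we track the \emph{weight}, which is the sum of the homological and quantum degrees. Let $B$ be the complex of $n$ strands encircled by one belt, with the shift $q^{-1}$ prescribed by the 2-handle formula. For a complex $C$ of $(n,n)$-tangles, let $\Omega(C)$ be the colimit of the spaces $\KhR(\Tr(C\otimes B^{\otimes 2m}))$ along dotted annuli. Our main technical result is the following.

\begin{proposition}\label{prop:main}
Let $C$ be a bounded below complex whose weights are bounded above. If $\Tr(C\otimes a)$ is acyclic for every crossingless tangle $a$ of through-degree $0$, then $\Omega(C)=0$.
\end{proposition}

The idea is as follows. Resolving half of the crossings of $B$ shows that a belt never increases weight, so $\Omega(C)$ has a class of maximal weight if it is nonzero. The same resolution shows that $\one_n$ occurs twice in $B$: in homological degree $-n$ with weight $0$, and in homological degree $n$ with weight $-2$. The dotted annulus has homological degree $0$, so it misses the only copy of $\one_n$ in $B\otimes B$ of weight $0$. All other crossingless tangles contribute nothing, by induction on $n$. Hence the class of maximal weight is zero.

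For odd $n$, the hypothesis on $\Tr(C\otimes a)$ is vacuous. For even $n$, the proposition allows us to insert $P^\vee_{n,0}$, after which the belts slide off.

\begin{remark}
Several ingredients come from earlier work. The plan of inserting $P^\vee_{n,0}$ and sliding off the belts, and the argument for Proposition~\ref{prop:slide}, are due to Sullivan--Zhang. Ren--Willis \cite{RW} first used this diagonal grading to prove that lasagna modules vanish, by way of Ng's Thurston--Bennequin bound \cite{Ng}. Lemma~\ref{lem:bound} is essentially a special case of Ng's bound, for which we give a direct proof. The two copies of $\one_n$ in Lemma~\ref{lem:belt} correspond to the splitting in \cite[Corollary 3.51]{Hog}. Reducing the number of strands by sliding a crossingless tangle through a central one is the method used for full twists in \cite{Roz,Wil}.
\end{remark}

\subsection{Organization}
Sections~\ref{sec:alg} and~\ref{sec:BN} fix conventions and recall the Rozansky projector. Section~\ref{sec:cabled} states the 2-handle formula. The results above are proved in Section~\ref{sec:main}.

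\section{Algebraic preliminaries}\label{sec:alg}

All complexes are cohomological and bounded below, and have terms in a graded additive category. Filtrations of complexes are split in each degree.

\begin{definition}
A vector of bidegree $(i,j)$ has \emph{weight} $i+j$. For a bigraded vector space $V$, let $\wt V$ be the supremum of the weights of its nonzero homogeneous vectors. Thus $\wt V=-\infty$ exactly when $V=0$.
\end{definition}

A functor $F$ from complexes to bigraded vector spaces is \emph{homological} if it commutes with shifts, identifies homotopic maps, and takes mapping cones to long exact sequences. A filtered colimit of homological functors is homological.

\begin{lemma}\label{lem:filter}
Let $F$ be homological, and let $D$ be a bounded complex whose terms are finite sums of objects $h^iq^ja$. Then
\[
\wt F(D)\leq\sup\,\bigl(i+j+\wt F(a)\bigr),
\]
where the supremum runs over these summands. The same holds for unbounded $D$, provided that each homological degree of $F$ vanishes on complexes supported in sufficiently high degrees.
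\end{lemma}

\begin{proof}
For bounded $D$, induct on the number of summands using the long exact sequence. Under the extra hypothesis, each homological degree of $F(D)$ injects into $F(D^{\leq m})$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:replace}
Suppose that $D$ has a finite filtration with layers $D_v$, and that $D_v\simeq D'_v$ for each $v$. Then $D$ is homotopy equivalent to a complex with underlying graded object $\bigoplus_v D'_v$.
\end{lemma}

\begin{proof}
The complex $D$ is an iterated mapping cone, and the source and target of a cone may be replaced by homotopy equivalent complexes.
\end{proof}

\section{Bar-Natan categories and the Rozansky projector}\label{sec:BN}

\subsection{Conventions}
Let $\TL_n$ be Bar-Natan's category \cite{BN} of crossingless $(n,n)$-tangles and dotted cobordisms over $\F$, with finite sums and $q$-shifts adjoined. We use the gradings of \cite{MWW,SZ}. A cobordism $q^ia\to q^jb$ has degree $n+j-i-\chi+2\,\#\{\text{dots}\}$, and a circle is isomorphic to $q\,\emptyset\oplus q^{-1}\emptyset$. From now on we write $CD$ for $C\otimes D$, the result of stacking $C$ on top of $D$.

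A \emph{diagram} is a crossingless tangle without circles. Its \emph{through-degree} is the number of arcs joining the top to the bottom. A diagram $a$ of through-degree $l$ factors as $a=bc$ with $l$ strands in the middle, which are through strands of both $b$ and $c$. For diagrams $a$ and $a'$, the space $\Hom(a,a')$ has a basis consisting of the unions of disks, each with at most one dot, that fill the circles of $a\cup a'$.

We always remove circles, so that a complex $C$ over $\TL_n$ is built from summands $h^iq^ja$ with $a$ a diagram. Let $\wt C$ be the supremum of $i+j$ over these summands. Stacking two diagrams creates at most $n$ circles, so the condition $\wt C<\infty$ is preserved by stacking. We say that $C$ has through-degree $0$ if all of its diagrams do.

Write $H(C)=\KhR(\Tr C)$ for the homology of the closure. Then $H(CD)\cong H(DC)$, and both parts of Lemma~\ref{lem:filter} apply to the functors $D\mapsto H(CDC')$. Counting the circles in the closure of a diagram $a$ gives
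\begin{equation}\label{eq:circles}
\wt H(a)\leq n,\qquad \wt H(a)\leq n/2\ \text{ if $a$ has through-degree $0$.}
\end{equation}

Put $u=hq^{-1}$, a shift of weight $0$. For a tangle $T$ with writhe $w$, let $\langle T\rangle=u^{w/2}\,\CKhR(T)$. In this complex, the oriented smoothing of a crossing of sign $\epsilon$ is shifted by $u^{\epsilon/2}$ and the other smoothing by $u^{-\epsilon/2}$. It does not depend on the orientation of $T$, and it is invariant up to homotopy under Reidemeister II and III moves. Removing a curl of sign $\epsilon$ produces the shift $u^{\epsilon/2}q^{-\epsilon}$. When $T$ itself appears in place of a complex, it means $\CKhR(T)$.

We use functoriality in two forms.
\begin{enumerate}
\item[(F1)] Tangle cobordisms induce chain maps compatible with stacking, and isotopic cobordisms induce homotopic maps up to sign \cite{BN}. This includes dotted cobordisms, since a dot is half of a trivial handle.
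\item[(F2)] Once the boundary points are oriented, Bar-Natan's category is equivalent to the category of $\mathfrak{gl}_2$ webs and foams, compatibly with stacking and closure. In that model, isotopic oriented cobordisms induce homotopic maps with no sign ambiguity, and these maps agree up to sign with those of (F1) \cite{Bla,BHPW}.
\end{enumerate}

\subsection{The Rozansky projector}\label{sec:projector}
The dual Rozansky projector $P=P^\vee_{n,0}$ is a bounded below complex of through-degree $0$ with a chain map $\iota\colon\one_n\to P$, whose cone $Q$ satisfies
\begin{equation}\label{eq:kills}
Qa\simeq0\simeq aQ\qquad\text{for every diagram $a$ of through-degree $0$.}
\end{equation}
These properties determine $P$ up to homotopy equivalence \cite{Roz,CH}; see also \cite[Section 2.2.1]{RSWWZ}. For odd $n$ there are no such diagrams, and $P=0$. We recall Rozansky's construction by a projective resolution, in order to read off the weights.

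\begin{lemma}\label{lem:projector}
The complex $P$ can be chosen so that $\wt P\leq-n/2$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of all diagrams of through-degree $0$, and let $\Lambda=\End(Z)$. A union of $m$ undotted disks has degree $n-m$. Hence $\Lambda$ is nonnegatively graded, its degree $0$ part is spanned by the identity maps of the diagrams, and the $\Lambda$-module $\Hom(\one_n,Z)$ lies in degrees at least $n/2$.

Take a minimal graded projective resolution of this module. Its $r$th term is generated in degrees at least $n/2+r$, so it is a finite sum of modules $\Hom(q^{-j}a,Z)$ with $j\geq n/2+r$. By the Yoneda lemma, the augmented resolution is $\Hom(Q,Z)$ for a complex
\[
Q=(\one_n\to P^0\to P^1\to\cdots),
\]
where $P$ has through-degree $0$ and $\wt P\leq-n/2$.

Let $a$ have through-degree $0$, and let $\bar a$ be its reflection. Then $Z\bar a$ is a sum of shifted summands of $Z$, so $\Hom(Qa,Z)\cong\Hom(Q,Z\bar a)$ is acyclic. It is a bounded above complex of projective modules, and is therefore contractible. Since $\Hom(-,Z)$ is fully faithful on objects of through-degree $0$, we get $Qa\simeq0$. The proof for $aQ$ is the same.
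\end{proof}

\section{Cabled Khovanov homology and belts}\label{sec:cabled}

\subsection{Belts}
Let $T_n$ be the identity braid encircled by a $0$-framed unknot, the \emph{belt}, and put $B=B_n=q^{-1}\langle T_n\rangle$. The annulus which creates two adjacent belts, without and with a dot, induces chain maps of bidegree $(0,0)$
\[
\eta\colon q^{-2}\one_n\to B^2,\qquad \delta\colon\one_n\to B^2.
\]
A belt slides past any diagram $c$ with $l$ top and $n$ bottom endpoints:
\begin{equation}\label{eq:slide}
cB_n\simeq B_l\,c.
\end{equation}
By (F1), this equivalence commutes with $\delta$ up to sign and homotopy.

\begin{definition}
For a complex $C$ over $\TL_n$, let
\[
\Omega(C)=\colim\bigl(H(C)\xrightarrow{\ \delta\ }H(CB^2)\xrightarrow{\ \delta\ }H(CB^4)\to\cdots\bigr),
\]
where each map adds two belts at the bottom. For $i\geq0$, inserting $\eta$ below the first $i$ belts commutes with the connecting maps, and so induces an endomorphism $\eta_i$ of $\Omega(CB^{|\alpha|})$. Put
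\[
S_\alpha(C)=\Omega(CB^{|\alpha|})\Big/\sum_{i\geq0}\operatorname{im}\eta_i .
\]
\end{definition}

The functor $\Omega$ is homological, $\Omega(CB^2)=\Omega(C)$, and the maps $\eta_i$ are natural in $C$. Changing the signs of maps affects neither their images nor the isomorphism type of a sequential colimit. So the sign ambiguity in (F1) does not affect $\Omega(C)$ or $S_\alpha(C)$.

\subsection{The 2-handle formula}
The following is all that we need to know about lasagna modules. It is due to \cite{MN,MWW2}. For its formulation in terms of Bar-Natan's cobordisms, see \cite[Theorem C]{HRW}.

\begin{theorem}\label{thm:handle}
Let $W$ be obtained from $B^4$ by attaching 2-handles along a framed oriented link $K=K_1\cup\dots\cup K_r$. Let $L$ be a framed oriented link in $S^3\setminus K$, and let $\alpha\in\Z^r$. For $k\in\Z^r$ with $k_i-|\alpha_i|\in2\Z_{\geq0}$, let $K^k$ consist of $k_i$ parallel copies of each $K_i$, oriented so that their algebraic count is $\alpha_i$. Then
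\[
\skein(W;L,\alpha)\cong\colim_k\ q^{-(k_1+\dots+k_r)}\,\KhR(L\cup K^k)/U_k .
\]
Here the connecting maps are induced by dotted annuli, and $U_k$ is spanned by the images of the undotted annuli that create two adjacent copies of some $K_i$. Attaching a 4-handle does not change $\skein$.
\end{theorem}

The formula is often stated with the symmetric part of $\KhR(L\cup K^k)$ in place of the quotient. The two agree. The transposition of two adjacent copies acts as $1-\eta\eta^*$, where $\eta^*$ is the reversed annulus and $\eta^*\eta=2$ \cite{GLW,HRW}, so the quotient by $U_k$ is the space of coinvariants.

For $W=S^2\times B^2$, the link $K$ is the belt. Its cables add $2\alpha\ell$ to the writhe of $\Tr(T)$, so
\begin{equation}\label{eq:lasagna}
\skein(S^2\times B^2;\widetilde T,\alpha)\cong u^{-\alpha\ell}S_\alpha(T).
\end{equation}

\section{Skein lasagna module computations using weights}\label{sec:main}

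\subsection{Resolving a belt}

\begin{lemma}\label{lem:belt}
The complex $B_n$ is homotopy equivalent to a bounded complex $M_n$ with $\wt M_n\leq0$ in which $\one_n$ occurs exactly twice, as $h^{-n}q^{n}\one_n$ and $h^{n}q^{-n-2}\one_n$.
\end{lemma}

\begin{proof}
We have $B_0\cong\emptyset\oplus q^{-2}\emptyset$, so let $n\geq1$. Draw the belt as an ellipse whose upper arc passes under the strands, and smooth the $n$ crossings on its lower arc. Record a smoothing by a word $v\in\{\lt,\rt\}^n$: at the $i$th crossing, the strand from above is joined to the belt on the left if $v_i=\lt$, and on the right if $v_i=\rt$. The strand from below is joined to the other side. Call the resulting tangle $D_v$. Then $B_n$ has a filtration whose layers are the complexes $q^{-1}\langle D_v\rangle$, shifted by powers of $u^{1/2}$. By Lemma~\ref{lem:replace}, it suffices to simplify each layer.

Follow $D_v$ down from the $i$th top endpoint. The strand crosses the upper arc once, and then does one of three things.
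\begin{enumerate}
\item[(i)] It joins a neighboring strand to form a cup. This happens for each subword $\rt\lt$. A Reidemeister II move lifts the cup off the upper arc.
\item[(ii)] It continues to a bottom endpoint with no further crossings.
\item[(iii)] It runs into an end of the upper arc and forms a curl. This happens for $i=1$ if $v_1=\lt$, and for $i=n$ if $v_n=\rt$.
\end{enumerate}
An end of the upper arc that does not form a curl runs to a bottom endpoint. The rest of $D_v$ consists of crossingless caps, one for each subword $\lt\rt$.

Lift the cups and remove the curls. The two possible curls are mirror images, so together they change the weight by at most $1$. What remains is a family of disjoint arcs, and one further arc that passes under some of them once each. Its projection is a forest, so none of its resolutions contains a circle. With the factor $q^{-1}$, the simplified layer has weight at most $0$.

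If $v$ is not constant, it contains $\rt\lt$ or $\lt\rt$. The simplified tangle then has a crossingless cup or cap, and $\one_n$ is not among its resolutions. The two constant words are the oriented smoothings when the strands point upward and the belt is oriented so that all crossings have sign $\epsilon=\pm1$. Each gives a braid with $n-1$ crossings and one curl, all of sign $\epsilon$. Exactly one resolution of this braid is $\one_n$, and its shift is
\[
q^{-1}\cdot u^{\epsilon n/2}\cdot u^{\epsilon(n-1)/2}\cdot u^{\epsilon/2}q^{-\epsilon}=u^{\epsilon n}q^{-1-\epsilon}.\qedhere
\]
\end{proof}

For example, if $e$ is the cup-cap diagram, then $M_2$ has the form
\[
h^{-2}q^2\one_2\to h^{-1}q\,e\to q^{-1}e\oplus q^{-1}e\to hq^{-3}e\to h^2q^{-4}\one_2 .
\]

\begin{lemma}\label{lem:bound}
For every complex $C$ over $\TL_n$, we have $\wt\Omega(C)\leq\wt C+n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filter}, it suffices to show that $\wt H(aB^k)\leq n$ for all diagrams $a$ and all $k\geq0$. The case $k=0$ is \eqref{eq:circles}. If $a=bc$ has through-degree $l$, then $aB\simeq bM_lc$ by \eqref{eq:slide}. Stacking $M_l$ between $b$ and $c$ creates no circles, so $\wt(bM_lc)\leq0$. Now apply Lemma~\ref{lem:filter} and induct on $k$.
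\end{proof}

\subsection{Complexes annihilated by the belts}

Call a complex $C$ \emph{null} if $\wt C<\infty$ and $H(Ca)=0$ for every diagram $a$ of through-degree $0$. If $C$ is null and $D$ is bounded, then $CD$ is null, by Lemma~\ref{lem:filter} applied to the complex $Da$ of through-degree $0$. Proposition~\ref{prop:main} says that $\Omega$ vanishes on null complexes.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We induct on $n$. If $n=0$, then $H(C)=0$, so $H(CB^k)=H(C)\otimes H(B)^{\otimes k}=0$ for all $k$.

Let $n>0$, and suppose that $\Omega(C)\neq0$. By Lemma~\ref{lem:bound}, there is a nonzero homogeneous class $x\in\Omega(C)$ of maximal weight $w$. After replacing $C$ by some $CB^{2m}$, which is null and has the same colimit, we may assume that $x$ is represented by a class $y\in H(C)$.

We first claim that
\begin{equation}\label{eq:turnback}
\Omega(Ca)=0\qquad\text{for every diagram }a\neq\one_n.
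\end{equation}
Write $a=bc$ with through-degree $l<n$. Sliding the belts past $c$, and moving $c$ around the closure, gives isomorphisms $H(CaB_n^k)\cong H(cCb\,B_l^k)$ which commute with $\delta$ up to sign. Hence $\Omega(Ca)\cong\Omega(cCb)$. The complex $cCb$ over $\TL_l$ is null: if $z$ has through-degree $0$, then so does $bzc$, and $H(cCbz)\cong H(Cbzc)=0$. So \eqref{eq:turnback} follows from the inductive hypothesis.

Now let $N\subset M_nM_n$ be the subcomplex formed by the terms of homological degree at least $0$. Any chain map $\one_n\to M_nM_n$ of homological degree $0$ lands in $N$. Up to homotopy, $\delta$ therefore factors as $\one_n\to N\to B^2$. Since $x$ is also represented by $\delta y\in H(CB^2)$, it lies in the image of the resulting map
\[
\Omega(CN)\to\Omega(CB^2)=\Omega(C).
\]
A product of two diagrams has through-degree $n$ only if both are $\one_n$. By Lemma~\ref{lem:belt}, the copies of $\one_n$ in $M_nM_n$ thus have shifts
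\[
h^{-2n}q^{2n},\qquad q^{-2},\qquad q^{-2},\qquad h^{2n}q^{-2n-4}.
\]
The first is not in $N$, because $n>0$, and the others have weight at most $-2$. Apply Lemma~\ref{lem:filter} to the bounded complex $N$ and the functor $D\mapsto\Omega(CD)$. Together with \eqref{eq:turnback}, it gives $\wt\Omega(CN)\leq w-2$. Since $x$ has weight $w$, we conclude that $x=0$, a contradiction.
\end{proof}

\subsection{Complexes of through-degree 0}

\begin{proposition}\label{prop:slide}
If $A$ has through-degree $0$, then $S_\alpha(A)\cong H(A)\otimes R_\alpha$.
\end{proposition}

\begin{proof}
First consider the empty diagram $\one_0$. The space $V=H(B_0)$ has a basis $A_0,A_1$ in bidegrees $(0,0)$ and $(0,-2)$, and the annuli insert $\eta=A_0\otimes A_1+A_1\otimes A_0$ and $\delta=A_0\otimes A_0$. Modulo the images of $\eta$, the space $V^{\otimes k}$ has basis $A_0^{k-j}A_1^j$ for $0\leq j\leq k$, and $\delta$ multiplies by $A_0^2$. Hence $S_\alpha(\one_0)\cong R_\alpha$.

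In general, $S_\alpha(A)$ does not involve an orientation, so we may compute it in the model (F2), with the strands oriented alternately and the belts oriented alternately. Every diagram is then an oriented tangle, and the dotted disks that span the morphism spaces are oriented cobordisms.

Draw each diagram of through-degree $0$ so that it misses the horizontal midline. The disks between such diagrams can be taken to miss the midline as well. The closures of the diagrams, and the cobordisms in the differential of $A$, then lie in one fixed 3-ball: the solid torus containing the closures, cut open along the meridian disk at the midline. The belts and their annuli lie outside this ball. A single isotopy, supported outside the ball, carries the belts to a distant unlink. By (F2), it induces isomorphisms
\[
H(A^rB^k)\cong H(A^r)\otimes V^{\otimes k}
\]
for the terms $A^r$ of $A$, and these commute with the differential of $A$ and with the annuli.

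The complex $\Tr(AB^k)$ is the total complex of a double complex with columns $\Tr(A^rB^k)$ and finitely many rows. We have just seen that the homology of the columns lies in a single row. So $H(AB^k)$ is naturally the homology of this row, which is $H(A)\otimes V^{\otimes k}$, with the annuli acting on the second factor. Passing to the colimit and the quotient gives $S_\alpha(A)\cong H(A)\otimes S_\alpha(\one_0)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=\Cone(\iota\colon\one_n\to P)$, where $P=0$ if $n$ is odd. By \eqref{eq:kills} and Lemma~\ref{lem:projector}, the complex $TQ$ is null, and hence so is $TQB^{|\alpha|}$. By Proposition~\ref{prop:main}, $\iota$ induces an isomorphism $\Omega(TB^{|\alpha|})\cong\Omega(TPB^{|\alpha|})$, which commutes with the maps $\eta_i$. Since $TP$ has through-degree $0$, Proposition~\ref{prop:slide} gives
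\[
S_\alpha(T)\cong S_\alpha(TP)\cong H(TP)\otimes R_\alpha .
\]
The theorem now follows from \eqref{eq:lasagna}.
\end{proof}

\begin{remark}\label{rmk:nonzero}
Up to a shift, $H(P)$ is the homology of $\Hom(\one_n,P)$. For even $n$, the map $\iota$ is not null-homotopic, since it becomes an equivalence after stacking with a diagram of through-degree $0$. So $\skein(S^2\times B^2;\widetilde{\one}_n,\alpha)\neq0$ for all even $n$ and all $\alpha$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each manifold $W$ in the statement is obtained by attaching 2-handles along a Hopf link $K_1\cup K_2$ with framings $(p,0)$, where $p\in\{0,1\}$, and then a 4-handle. Let $F_n$ be the $n$-cable of a strand with $p$ curls, so that $\Tr(F_n)$ is the $n$-cable of $K_1$ and $K_2$ is a belt around it. In Theorem~\ref{thm:handle}, take the colimit over the cables of $K_2$ first. This presents $\skein(W;\emptyset,(\alpha_1,\alpha_2))$ as a colimit, over $n\equiv\alpha_1\pmod 2$, of quotients of
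\[
q^{-n}\,\skein(S^2\times B^2;\widetilde F_n,\alpha_2).
\]
By Theorem~\ref{thm:main}, this space is $q^{-n}H(F_nP)\otimes R_{\alpha_2}$ up to a power of $u$.

If $a$ has through-degree $0$, then $\langle F_n\rangle a\simeq a$, because the turnbacks of $a$ can be pulled through the cable by Reidemeister II moves. Lemmas~\ref{lem:filter} and~\ref{lem:projector} and \eqref{eq:circles} now give $\wt H(F_nP)\leq-n/2+n/2=0$. Also $\wt R_{\alpha_2}=0$. So the $n$th term of the colimit has weight at most $-n$. The connecting maps preserve weight, so every homogeneous class eventually maps to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem{BHPW} A. Beliakova, M. Hogancamp, K. Putyra and S. Wehrli, \emph{On the functoriality of $\mathfrak{sl}_2$ tangle homology}, Algebr. Geom. Topol. 23 (2023), 1303--1361.

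\bibitem{Bla} C. Blanchet, \emph{An oriented model for Khovanov homology}, J. Knot Theory Ramifications 19 (2010), 291--312.

\bibitem{CH} B. Cooper and M. Hogancamp, \emph{An exceptional collection for Khovanov homology}, Algebr. Geom. Topol. 15 (2015), 2659--2707.

\bibitem{GLW} J. E. Grigsby, A. Licata and S. Wehrli, \emph{Annular Khovanov homology and knotted Schur--Weyl representations}, Compos. Math. 154 (2018), 459--502.

\bibitem{Hog} M. Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019), 1--75.

\bibitem{HRW} M. Hogancamp, D. E. V. Rose and P. Wedrich, \emph{A Kirby color for Khovanov homology}, arXiv:2210.05640.

\bibitem{MN} C. Manolescu and I. Neithalath, \emph{Skein lasagna modules for 2-handlebodies}, J. Reine Angew. Math. 788 (2022), 37--76.

\bibitem{MWW2} C. Manolescu, K. Walker and P. Wedrich, \emph{Skein lasagna modules and handle decompositions}, Adv. Math. 425 (2023), 109071.

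\bibitem{MWW} S. Morrison, K. Walker and P. Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. 26 (2022), 3367--3420.

\bibitem{Ng} L. Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. 5 (2005), 1637--1653.

\bibitem{RSWWZ} Q. Ren, I. Sullivan, P. Wedrich, M. Willis and M. Zhang, \emph{Khovanov skein lasagna modules with 1-dimensional inputs}, arXiv:2510.05273.

\bibitem{RW} Q. Ren and M. Willis, \emph{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.

\bibitem{Roz} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem{SZ} I. Sullivan and M. Zhang, \emph{Kirby belts, categorified projectors, and the skein lasagna module of $S^2\times S^2$}, Quantum Topol. (2024), doi:10.4171/QT/227; arXiv:2402.01081.

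\bibitem{Wil} M. Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. 70 (2021), 675--748.

\end{thebibliography}

\end{document}
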